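\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Whitney extension in metabelian groups of rank two]{A $C^m$ Whitney Extension Theorem for Horizontal Curves in Metabelian Carnot Groups of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which jets on a compact subset of $\R$ extend to a $C^m$ horizontal curve in a metabelian Carnot group of rank two and arbitrary step. The criterion is finite dimensional: it tests pairs of jets against algebraic arcs whose degree depends only on $m$ and the step. In the Engel and Cartan groups we replace this test by two explicit inequalities. We also show that the degree bound fails in every free Carnot group of step at least three outside this class.
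\end{abstract}

\maketitle

\section{Introduction}

Whitney's extension theorem \cite{Whi} decides when continuous functions $F^0,\dots,F^m$ on a compact set $K\subset\R$ are the derivatives of a single $C^m$ function. It is enough that they obey Taylor's theorem uniformly over pairs of nearby points. For curves in a Carnot group one also wants the extension to be horizontal. The coordinates in the higher layers are then integrals of those in the first layer, and each gap of $K$ must be filled by an arc along which these integrals take prescribed values.

Zimmerman \cite{Zim18} solved this problem for $m=1$ in the Heisenberg group. Pinamonti, Speight and Zimmerman \cite[Theorem 1.1]{PSZ} solved it there for every $m$, by comparing an area discrepancy with a velocity. Their theorem is our starting point. It has versions for $C^{m,\omega}$ and $C^\infty$ curves and for data without derivatives \cite{SZ23,PSZ24,Zim23}, and Shibahara \cite{Shi} extended it to free groups of step two.

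Less is known in higher step. Juillet and Sigalotti \cite{JS} proved that the natural $C^1$ Whitney condition is sufficient exactly in the groups they call pliable. Speight and Zimmerman \cite{SZ25} showed that it is sufficient in any group if all the prescribed directions are pliable. However, the Engel group has a direction which is not pliable, and in the Cartan group no nonzero direction is pliable \cite{SZ26}. The obstruction is related to rigid curves \cite{BH} and to the failure of Lusin approximation \cite{Spe}. We know of no earlier characterization of the extendable jets in a group which is not pliable, even for $m=1$, or in any group of step at least three for $m\geq2$.

We give such a characterization for every $m\ge1$ and every Carnot group $\G$ of rank two which is \emph{metabelian}, meaning that $\mathfrak a=[\mathfrak g,\mathfrak g]$ is abelian. This class contains the first Heisenberg group, every group of rank two and step at most four, and the model filiform groups of all steps. In suitable coordinates $(x,y,z)\in\R^2\times\mathfrak a$, a curve is horizontal if and only if
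\begin{equation}\label{horiz}
z'=\Omega(x,y)\,y',
\end{equation}
where $\Omega$ is a polynomial (Lemma \ref{lift}). The Heisenberg, Engel and Cartan groups correspond to $\Omega=x$, $\Omega=(x,x^2/2)$ and $\Omega=(x,x^2/2,xy)$. Differentiating \eqref{horiz} expresses $z^{(k)}$ as a polynomial $\mathcal P^k(x,y,\dots,x^{(k)},y^{(k)})$.

Let $F,G,H$ be jets of order $m$ on $K$, with $F,G$ real valued and $H$ taking values in $\mathfrak a$. They \emph{extend} to a $C^m$ curve if its $k$th derivative equals $(F^k,G^k,H^k)$ on $K$ for $0\le k\le m$. Given $a<b$ in $K$, a \emph{bridge} over $[a,b]$ is a $C^m$ curve $\sigma\colon[a,b]\to\R^2$ such that
\[
\sigma^{(k)}=(F^k,G^k)\ \text{ at $a$ and $b$ for }0\le k\le m,\qquad \int_\sigma\Omega\,dy=H(b)-H(a).
\]
A curve is \emph{algebraic of degree at most $N$} if each of its coordinates $f$ satisfies an identity $Q(t,f(t))=0$, with $Q$ a nonzero polynomial of degree at most $N$. Write $[\sigma]=\max_{s,t}|\sigma^{(m)}(s)-\sigma^{(m)}(t)|$ and
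\[
\Theta_N(a,b)=\inf\{[\sigma]:\sigma\text{ is an algebraic bridge over $[a,b]$ of degree at most }N\}.
\]

\begin{theorem}\label{main}
Let $\G$ be a metabelian Carnot group of rank two and let $m\geq1$. There is an integer $N$, depending only on $m$ and the step of $\G$, with the following property. Jets $F,G,H$ of order $m$ on a compact set $K\subset\R$ extend to a $C^m$ horizontal curve $\R\to\G$ if and only if
\begin{enumerate}
\item $F$, $G$ and $H$ are Whitney fields of class $C^m$,
\item $H^k=\mathcal P^k(F^0,G^0,\dots,F^k,G^k)$ on $K$ for $1\le k\le m$,
\item $\Theta_N(a,b)\to0$ uniformly as $b-a\searrow0$ with $a,b\in K$.
\end{enumerate}
\end{theorem}

The content of the theorem is that $N$ does not depend on the data. A search among all $C^m$ arcs is thereby reduced to a search in one finite dimensional family. Piecewise polynomial arcs would not suffice (Proposition \ref{nospline}). Moreover, neither assumption on $\G$ can be dropped: among free Carnot groups of step at least three, such an $N$ exists only in rank two and step at most four (Proposition \ref{sharp}).

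In step at most three we can replace (3) by inequalities. For $\lambda\in\mathfrak a^*$ put $u_\lambda=\partial_x\langle\lambda,\Omega\rangle$. These functions form a space $\mathcal U$ with basis $\{1\}$, $\{1,x\}$ or $\{1,x,y\}$ in the three groups above. Fix $a<b$ in $K$ and $\eps>0$, and put $\delta=b-a$ and $h=\eps\delta^m$. Let $P$ be the polynomial plane curve of degree at most $2m+1$ with the jets $(F,G)$ at $a$ and $b$. For $u=u_\lambda$ define the \emph{discrepancy} and the \emph{velocity}
\begin{align*}
A(u)&=\Big\langle\lambda,\,H(b)-H(a)-\int_P\Omega\,dy\Big\rangle,\\
V_\eps(u)&=h\Big(h+\int_a^b|P'|\Big)\Big(\max_{[a,b]}|u\circ P|+h|\nabla u|\Big).
\end{align*}

A second condition appears when $P$ stays close to a line $\{u=0\}$. A \emph{frame} is a pair of affine functions $(u,v)$ with $u\in\mathcal U$, $du\wedge dv=dx\wedge dy$ and $|\nabla u|,|\nabla v|\le2$. Along every bridge, $\int u^2\,dv$ takes the value
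\[
Z=2A(u)+\int_Pu^2\,dv .
\]
For $e\in\{a,b\}$ let
\[
\ell_e=\max_{0\le j<m}\big(\eps^{-1}|(u\circ P)^{(j)}(e)|\big)^{1/(m-j)},
\]
and call the frame \emph{$\eps$-flat} if $\ell_a,\ell_b\le\delta$. For such a frame put $\rho(t)=(t-a)(b-t)/\delta$, $q=(v\circ P)'-\eps\rho^{m-1}$, and
\[
B_\eps=\eps^2\ell_a^{2m}\int_a^{a+\ell_a}|q|+\eps^2\ell_b^{2m}\int_{b-\ell_b}^b|q|,\qquad
S_\eps=\eps^2\max_{I\subset[a,b]}|I|^{2m}\int_I(-q).
\]
The maximum is over closed intervals, including points, so $S_\eps\ge0$. One can think of $B_\eps$ as the amount of $\int u^2dv$ spent in reaching the line from the two endpoints. The term $S_\eps$ is the amount which can be recovered where $v$ is able to decrease.

\begin{theorem}\label{explicit}
Let $\G$ be the first Heisenberg group, the Engel group or the Cartan group. Jets $F,G,H$ of order $m$ on a compact set $K\subset\R$ extend to a $C^m$ horizontal curve if and only if they satisfy \textup{(1)}, \textup{(2)} and the following condition. There is $C_0\geq1$ such that, for every $\eps>0$ and all $a<b$ in $K$ with $b-a$ sufficiently small,
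\begin{enumerate}
\item[(3a)] $|A(u)|\le V_\eps(u)$ for every $u\in\mathcal U$,
\item[(3b)] $Z+C_0S_\eps\geq C_0^{-1}B_\eps$ for every $\eps$-flat frame $(u,v)$, with strict inequality unless $u\circ P\equiv0$.
\end{enumerate}
One may take $C_0$ to depend only on $m$.
\end{theorem}

The Heisenberg group has no frames, and there Theorem \ref{explicit} reduces to the theorem of \cite{PSZ}.

The hard part of Theorem \ref{main} is necessity. We must replace a plane curve $\sigma$ by an algebraic one with exactly the same integrals and end jets, while increasing $[\sigma]$ by at most a constant factor. Approximating first and correcting afterwards does not give a uniform result, because the correction degenerates when $\sigma$ is close to an algebraic curve. Instead, after reducing to graphs, we construct the widest tube around the graph in which the effect of a jump can be compensated elsewhere in the tube. Maximality forces this tube to be comparable to a semialgebraic one of bounded complexity. Inside it we match the integrals by a discontinuous function, and then we remove the jumps.

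Several ingredients come from earlier work. The gap-by-gap construction, the form of (3a) and the use of Markov's inequality follow \cite{PSZ}. Testing linear combinations of vertical coordinates, and correcting one coordinate without disturbing the others, are features of \cite{Shi}. Our convexity step is a form of the bang-bang principle and uses \cite{SW}. Bounding the derivatives of a semialgebraic function through monotonicity is a device from the Yomdin--Gromov lemma \cite{Gro}.

Section \ref{prelim} collects the tools. Section \ref{consistency} recovers the Heisenberg theorem, and Section \ref{examples} contains the examples. Necessity in both theorems is proved in Section \ref{necessity}, and sufficiency in Section \ref{sufficiency}.

\begin{remark}
Algebraic $C^m$ arcs of degree at most $N$ form a semialgebraic family. By \cite{CLR}, finite volumes in such a family are polynomials in globally subanalytic functions of the parameters and their logarithms. Hence $\Theta_N$, as a function of $a$, $b$ and the two jets, is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. We do not obtain a closed formula in step four or more. Proposition \ref{sharp} also leaves open whether the groups treated there admit a finite dimensional criterion of another kind.
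\end{remark}

\section{Preliminaries}\label{prelim}

We write $\|f\|_I$ and $\osc_If$ for the supremum norm and the oscillation on an interval $I$, and $[f]_I=\osc_If^{(m)}$. The space $C^m_0(I)$ consists of the $C^m$ maps whose derivatives of orders $0,\dots,m$ vanish at both ends of $I$. Unless stated otherwise, the word \emph{bounded} and the symbols $\lesssim$, $\approx$ refer to constants depending only on $m$ and on the degree $d$ of the polynomials under discussion.

\subsection{Metabelian Carnot groups of rank two}

A Carnot group is a connected, simply connected Lie group whose Lie algebra is stratified as $\mathfrak g=V_1\oplus\dots\oplus V_s$, with $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=0$. Its rank is $\dim V_1$ and its step is $s$. A $C^1$ curve $\gamma$ is horizontal if $\gamma^{-1}\gamma'\in V_1$. Suppose that $V_1$ has basis $X,Y$ and that $\mathfrak a$ is abelian. We use the standard global coordinates $(x,y,z)\mapsto\exp(z)\exp(yY)\exp(xX)$.

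\begin{lemma}\label{lift}
A $C^1$ curve is horizontal if and only if it satisfies \eqref{horiz} with
\[
\Omega(x,y)=\sum_{i\geq0,\ j\geq1}\frac{x^jy^i}{i!\,j!}\ad_Y^i\ad_X^jY .
\]
The coefficients of $\Omega$ span $\mathfrak a$.
\end{lemma}

\begin{proof}
Since $\mathfrak a$ is abelian,
\[
\gamma^{-1}\gamma'=e^{-x\ad_X}e^{-y\ad_Y}z'+y'e^{-x\ad_X}Y+x'X .
\]
This lies in $V_1$ exactly when it equals $x'X+y'Y$, that is, when $z'=y'e^{y\ad_Y}(e^{x\ad_X}Y-Y)$. The last assertion holds because $\ad_X$ and $\ad_Y$ commute on $\mathfrak a$.
\end{proof}

In the setting of Theorem \ref{explicit}, a curve $P+\phi$ with $\phi\in C^m_0([a,b])$ is a bridge if and only if $\int_{P+\phi}\omega-\int_P\omega=A(u)$ whenever $u\in\mathcal U$ and $d\omega=u\,dx\wedge dy$. By Stokes' theorem,
\begin{equation}\label{flux}
\int_{P+\phi}\omega-\int_P\omega=\int_a^b\!\!\int_0^1u(P+s\phi)\det(\phi,P'+s\phi')\,ds\,dt .
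\end{equation}
This description is compatible with affine changes of time and with translations and dilations of the plane. If we map $[a,b]$ to $[0,1]$ and divide lengths in the plane by $h$, then $[\sigma]$ is divided by $\eps$, while $Z$, $B_\eps$ and $S_\eps$ are divided by $h^3$. Inequality (3a) with parameter $\kappa\eps$ becomes (3a) with parameter $\kappa$. When studying one pair $a,b$, we may therefore assume
\begin{equation}\label{normal}
[a,b]=[0,1],\qquad\eps=1,\qquad P(0)=0 .
\end{equation}

\subsection{Jets and the classical Whitney extension theorem}

A \emph{jet} of order $m$ on $K$ is a list $F=(F^k)_{k=0}^m$ of continuous functions on $K$, and we abbreviate $F^0(t)$ to $F(t)$. It is a \emph{Whitney field of class $C^m$} if, for $0\le k\le m$,
\[
F^k(b)-\sum_{j=0}^{m-k}\frac{F^{k+j}(a)}{j!}(b-a)^j=o(|b-a|^{m-k})
\]
uniformly as $|b-a|\to0$ in $K$. Whitney's theorem \cite{Whi} states that these are exactly the jets on $K$ of functions in $C^m(\R)$.

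\subsection{Inequalities for polynomials}

Let $J\subset I$ be compact intervals and let $q$ be a polynomial of degree at most $k$, with $k$ bounded. Rescaling and equivalence of norms give
\begin{equation}\label{poly}
|I|\,\|q'\|_I\lesssim\|q\|_I\approx\frac1{|I|}\int_I|q|,\qquad\|q\|_I\lesssim(|I|/|J|)^k\|q\|_J .
\end{equation}
In particular, if $\max_Iq\gtrsim\|q\|_I$, then $q\gtrsim\|q\|_I$ on a subinterval of length $\gtrsim|I|$. This applies whenever $\int_I\max(q,0)\gtrsim\int_I|q|$.

Now let $g\in C^k(I)$. Comparing $g$ with its Taylor polynomial at a point of $J$ gives
\begin{align}
|J|^j\|g^{(j)}\|_J&\lesssim\|g\|_J+|J|^k\osc_Jg^{(k)}\qquad(0\le j\le k),\label{interp}\\
\|g\|_I&\lesssim(|I|/|J|)^k\|g\|_J+|I|^k\osc_Ig^{(k)}.\label{remez}
\end{align}
By Rolle's theorem,
\begin{equation}\label{rolle}
\|g\|_I\le|I|^k\osc_Ig^{(k)}\quad\text{if $g$ has at least $k+1$ zeros in $I$.}
\end{equation}

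The \emph{Hermite polynomial} of two $m$-jets at the ends of $I$ is the unique polynomial $\pi$ of degree at most $2m+1$ having those jets. It satisfies
\begin{equation}\label{hermite}
|I|^j\|\pi^{(j)}\|_I\lesssim\max_{e\in\partial I,\ i\le m}|I|^i|\pi^{(i)}(e)|\qquad(0\le j\le m).
\end{equation}
If the jets are those of $f\in C^m(I)$, we may first subtract a Taylor polynomial of $f$. This gives
\begin{equation}\label{hermite2}
|(f-\pi)^{(j)}(t)|\lesssim[f]_I\dist(t,\partial I)^{m-j}\qquad(0\le j\le m).
\end{equation}

\subsection{Semialgebraic functions}

We call a set or function \emph{tame} if it is semialgebraic and can be described by boundedly many polynomials of bounded degree. Their coefficients are unrestricted. We use the following standard consequences of the Tarski--Seidenberg theorem and cylindrical decomposition \cite[Chapter 2]{BCR}.
\begin{itemize}
\item Anything defined from tame objects by a first order formula of bounded length is tame.
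\item A tame subset of $\R$ is a union of boundedly many points and intervals.
\item A tame function on an interval is analytic outside boundedly many points. After boundedly many further cuts, its derivatives of order at most $m+1$ have constant sign.
\item A continuous function on an interval is tame if and only if it is algebraic of bounded degree.
\end{itemize}

\subsection{Prescribing integrals}

We need the following theorem of Stromquist and Woodall \cite{SW}.

\begin{theorem}\label{share}
Given $n$ nonatomic probability measures on $[0,1]$ and $\alpha\in[0,1]$, there is a union of at most $n$ intervals to which each of the measures gives mass $\alpha$.
\end{theorem}

In the next two lemmas $D\geq1$ is a bounded integer, the indices satisfy $0\le i\le D$ and $1\le j\le D$, and $\beta(s)=s^{D+1}$.

\begin{lemma}\label{open}
There is $\kappa=\kappa(m,D)>0$ with the following property. If $|c_{ij}|\le\kappa$ for all $i,j$, then there is a polynomial $\varphi\in C_0^m([0,1])$ of bounded degree with $\|\varphi^{(m)}\|\le1$ and
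\[
\int_0^1s^i\big((\beta+\varphi)^j-\beta^j\big)\,ds=c_{ij}.
\]
\end{lemma}

\begin{proof}
Take $\varphi=(s(1-s))^{m+1}\pi$, where $\pi$ ranges over the polynomials of degree less than $D(D+1)$. The functions $s^i\beta^{j-1}$ are a basis of the same space. The differential of the left side at $\pi=0$ is therefore invertible, and the inverse function theorem applies.
\end{proof}

\begin{lemma}\label{flat}
Suppose we are given $m$-jets of a plane curve at $0$ and $1$ and numbers $c_{ij}$, all of size at most $\Lambda$. Then some $\sigma\in C^m([0,1],\R^2)$ has these jets and satisfies $\int_\sigma x^jy^i\,dy=c_{ij}$ and $\|\sigma^{(m)}\|\le C(m,D,\Lambda)$. It consists of four polynomial pieces whose degrees are bounded independently of $\Lambda$.
\end{lemma}

\begin{proof}
On the first and last quarters of $[0,1]$, join the given jets to the zero jet by Hermite polynomials. On the second quarter traverse $(\mu(\beta+\varphi)(s),s)$ from $s=0$ to $s=1$, and on the third return along $(\mu\beta(s),s)$. Use fixed polynomial time changes whose derivatives of orders $1,\dots,m$ vanish at the ends. This loop contributes $\mu^j\int_0^1s^i((\beta+\varphi)^j-\beta^j)\,ds$ to $\int x^jy^idy$. If $\mu$ is large in terms of $m,D,\Lambda$, Lemma \ref{open} provides the required $\varphi$.
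\end{proof}

\section{Consistency with the Heisenberg case}\label{consistency}

Let $\Omega=x$. The vertical coordinate used in \cite{PSZ} is $\tau=2xy-4z$, and this change of coordinates preserves (1) and (2). The third condition there is that $A_0/V_0\to0$ uniformly, where $A_0$ and $V_0$ denote the area discrepancy and velocity of that paper.

These two quantities, like $A(1)$ and $V_\eps(1)$, are left invariant. So assume that the prescribed point at time $a$ is the identity, and let $T$ be the Taylor polynomial of order $m$ of $(F,G)$ at $a$. Then
\[
A_0=\tau(b)-2\int_T(y\,dx-x\,dy),\qquad V_0\approx\delta^{2m}+\delta^m\int_a^b|T'| .
\]
Replacing $T$ by $P$ in the first formula gives $-4A(1)$. Under (1) we have $\|P-T\|=o(\delta^m)$ and $\|P'-T'\|=o(\delta^{m-1})$ uniformly. Since $\|T\|\le\int_a^b|T'|$, it follows that $A_0+4A(1)=o(V_0)$. Also $\eps^2V_0\lesssim V_\eps(1)\lesssim\eps V_0$ for $\eps\le1$ and small $\delta$. Thus (3a) holds for every $\eps$ exactly when $A_0/V_0\to0$, while (3b) is vacuous.

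\section{Importance of the hypotheses}\label{examples}

We first check that the direct analogue of the Heisenberg condition is not enough in step three.

\begin{proposition}
In the Engel group, conditions \textup{(1)}, \textup{(2)} and \textup{(3a)} do not imply that an extension exists.
\end{proposition}

\begin{proof}
Let $K=\{0\}\cup\{2^{-n}:n\geq1\}$. Let $F=0$ and let $G$ be the jet of $t$. Put $H(t)=(0,-e^{-1/t})$, $H(0)=0$, and $H^k=0$ for $k\geq1$. Any $a<b$ in $K$ satisfy $\delta\geq b/2$, so $H(b)-H(a)$ decays faster than every power of $\delta$. This gives (1) and (3a), and (2) is clear. An extension would have $y'>0$ near $0$, so its last coordinate $\frac12\int x^2dy$ could not decrease there.
\end{proof}

\begin{proposition}\label{nospline}
In the free metabelian Carnot group of rank two and step five, Theorem \ref{main} is false if algebraic bridges are replaced by piecewise polynomial ones, even with no bound on the degrees or the number of pieces.
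\end{proposition}

\begin{proof}
Take the jets on $K=[1,2]$ of a horizontal lift of $(1/t,t)$. In this group the data determine $\int(xy-1)^2dy$, which is therefore zero along every bridge. A bridge with $[\sigma]\le1/2$ has $y'\geq1/2$, so it lies on the hyperbola $xy=1$. This hyperbola contains no nonconstant polynomial arc.
\end{proof}

Condition (3) makes sense in any Carnot group. A bridge is then a curve in $V_1$ with the prescribed end jets whose horizontal lift joins the two prescribed points.

\begin{proposition}\label{sharp}
Let $\G$ be free of rank $r$ and step $s$, where either $r\geq3$ and $s\geq3$, or $r=2$ and $s\geq5$. For every $m\geq1$ there is a $C^m$ horizontal curve whose jets on $[0,1]$ violate \textup{(3)} for every $N$.
\end{proposition}

\begin{proof}
The endpoints of a lift determine all iterated integrals of length at most $s$ \cite{Che}. We use curves $(x(t),t)$, with $x$ taking values in $\R^2$ in the first case and in $\R$ in the second. Any further coordinates are set to zero, and those of a bridge play no role.

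It suffices to find, for given $J=[a,b]\subset[0,1]$ and $N$, a smooth $x$ supported in $(a,b)$ with $\|x^{(m)}\|\le1/N$ and $\Theta_N(a,b)\geq1/2$. Indeed, we can then sum these functions over $J=[2^{-N-1},2^{-N}]$, $N\geq1$.

Fix a nonzero $\chi\in C_c^\infty(a,b)$ and a small $c>0$. Below, $k$ is large and the constants may depend on everything except $k$. Suppose there is an algebraic bridge of degree at most $N$ with $[\sigma]\le1/2$. It has $1/2\le y'\le3/2$, so it is a graph $x=g(y)$ with $g\in C_0^m(J)$ and $\|g^{(m)}\|\lesssim1$. Each component of $g$ has boundedly many intervals of monotonicity, so $\int|g'|\lesssim\|g\|$. We also use the Gagliardo--Nirenberg inequality
\[
\|f^{(j)}\|\lesssim\Big(\int|f|^2\Big)^{(n-j)/(2n+1)}\qquad\text{if }f\in C_0^n(J),\ \|f^{(n)}\|\lesssim1,\ 0\le j<n .
\]

In the first case take $x=ck^{-m}\chi(t)(\cos kt,\sin kt)$. Then $\int|g|^2\approx k^{-2m}$ and $\int(g_1g_2'-g_2g_1')\approx k^{1-2m}$. Hence
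\[
k^{1-2m}\lesssim\|g\|^2\lesssim k^{-4m^2/(2m+1)},
\]
which is false for large $k$.

In the second case take $x=(ck^{-m-1}\chi(t)\sin kt)'$ and put $\Gamma(y)=\int_a^yg$. The iterated integrals of lengths two, three and five give $\Gamma(b)=0$, $\int g^2\approx k^{-2m}$ and $\int\Gamma^2\approx k^{-2m-2}$. Hence
\[
k^{-2m}\approx-\int\Gamma g'\lesssim\|\Gamma\|\,\|\Gamma'\|\lesssim k^{-(2m+2)(2m+1)/(2m+3)},
\]
which is again false for large $k$.
\end{proof}

\section{Necessity of the criteria for a $C^m$ horizontal extension}\label{necessity}

Suppose $(\sigma,z)$ is a $C^m$ horizontal extension. Conditions (1) and (2) follow from Taylor's theorem and \eqref{horiz}. The restriction of $\sigma$ to $[a,b]$ is a bridge, and $[\sigma]_{[a,b]}\to0$ uniformly. Condition (3) is therefore a consequence of the following result.

\begin{theorem}\label{replace}
For $m,d\geq1$ there are $N$ and $C$ with the following property. For every $\sigma\in C^m([a,b],\R^2)$ there is an algebraic curve $\tilde\sigma$ of degree at most $N$ such that
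\[
\tilde\sigma-\sigma\in C_0^m([a,b]),\qquad[\tilde\sigma]\le C[\sigma],\qquad\int_{\tilde\sigma}\omega=\int_\sigma\omega
\]
for every $1$-form $\omega$ with polynomial coefficients of degree at most $d$.
\end{theorem}

We prove this first for graphs and then in general. Conditions (3a) and (3b) are treated at the end of the section.

\subsection{Graphs}

\begin{proposition}\label{graph}
Let $I$ be a compact interval and $x\in C^m(I)$. There is a tame function $\tilde x$ with $\tilde x-x\in C_0^m(I)$ and $\|(\tilde x-x)^{(m)}\|\lesssim[x]_I$ such that
\[
\int_Ip(t,\tilde x(t))\,dt=\int_Ip(t,x(t))\,dt
\]
for every polynomial $p(t,\xi)$ of degree at most $d$.
\end{proposition}

The proof occupies this subsection. We may assume $[x]_I>0$. After rescaling, subtracting a Taylor polynomial and replacing $d$ by $md$, we may also assume that $I=[0,1]$, $[x]_I=1$ and $\|x^{(j)}\|\le1$ for $j\le m$.

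Only the space $\mathcal Q$ of polynomials of degree at most $d$ which are divisible by $\xi$ matters. Let $n=\dim\mathcal Q$. If $p_\xi(t,x(t))\equiv0$ for some nonzero $p\in\mathcal Q$, then $x$ is tame and we take $\tilde x=x$. So assume that
\begin{equation}\label{nondeg}
p\mapsto\int_0^1|p_\xi(t,x(t))|\,dt\quad\text{is a norm on }\mathcal Q.
\end{equation}

Write $T_tu$ for the Taylor polynomial of order $m-1$ at $t$ of a function or jet $u$. We use the boxes
\begin{align*}
R(t,r)&=\{(s,\xi):s\in[0,1],\ |s-t|\le r,\ |\xi-x(s)|\le r^m\}&&(0<r\le1),\\
R_u(t,r)&=\{(s,\xi):|s-t|\le r,\ |\xi-T_tu(s)|\le r^m\}&&(r>0).
\end{align*}
In the \emph{box coordinates} given by $s=t+rs'$ and $\xi=T_tu(s)+r^m\xi'$, the box $R_u(t,r)$ becomes $[-1,1]^2$. Polynomials of degree at most $d$ become polynomials of degree at most $md$. For $u=x$, the set $R(t,r)$ lies in $[-2,2]^2$ and contains $[0,\frac12]\times[-\frac12,\frac12]$ or its mirror image. Consequently such a polynomial has comparable supremum norms on $R(t,r)$, on $R_x(t,r)$, and on any bounded enlargement of $R_x(t,r)$ in box coordinates. We use this fact freely.

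For $p\in\mathcal Q$ and a continuous function $\ell\colon[0,1]\to(0,1]$, put
\begin{align*}
\Psi(p;t,r)&=r^{2m+1}\max_{R(t,r)}|p_{\xi\xi}|,\\
M_\ell(p)&=\int_0^1\max_{|\xi-x(t)|\le\ell(t)^m}\big(p(t,\xi)-p(t,x(t))\big)\,dt .
\end{align*}
Thus $M_\ell(p)\geq0$ is the largest gain in $\int p$ available in the tube of radius $\ell^m$. In the next lemma, $\|p\|_*$ bounds the effect of crossing this tube in time $\ell$.

\begin{lemma}\label{scale}
There is a $1$-Lipschitz function $\ell\colon[0,1]\to(0,1]$ such that, with $M=M_\ell$,
\begin{enumerate}
\item[(i)] $\Psi(p;t,\ell(t))\le M(p)$ for all $p$ and $t$,
\item[(ii)] if $\ell(t)<1$, then equality holds in \textup{(i)} for some $p\neq0$,
\item[(iii)] the norm $\|p\|_*=\max_t\big(\ell(t)^{m+1}\max_{R(t,\ell(t))}|p_\xi|\big)$ satisfies $\|p\|_*\lesssim M(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a $1$-Lipschitz function $[0,1]\to(0,1]$ admissible if it satisfies (i). A small constant $r$, depending on $x$, is admissible. Indeed, on the unit sphere of the norm \eqref{nondeg} we have $M_r\geq r^m-O(r^{2m})$ and $\Psi=O(r^{2m+1})$. Let $\ell$ be the supremum of all admissible functions. It is admissible, since $M_\ell$ increases with $\ell$ and $\Psi$ is continuous.

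Let $\ell^*(t)$ be the largest $r\le1$ such that $\Psi(p;t,r)\le M(p)$ for all $p$. Then $\ell^*\geq\ell$. The inclusion $R(t',r-|t-t'|)\subset R(t,r)$ shows that $\ell^*$ is $1$-Lipschitz. Hence $\ell^*$ is admissible, and so $\ell^*=\ell$. If $\ell(t)<r\le1$, some $p$ on the unit sphere therefore has $\Psi(p;t,r)>M(p)$. Letting $r\searrow\ell(t)$ and using compactness gives (ii).

For (iii), fix $t$ and put $r=\ell(t)$, $\alpha_1=\max_{R(t,r)}|p_\xi|$ and $\alpha_2=r^m\max_{R(t,r)}|p_{\xi\xi}|$. Let $c>0$ be a small constant. If $\alpha_2\geq c\alpha_1$, then $r^{m+1}\alpha_1\le M(p)/c$ by (i).

Otherwise consider the polynomial $g(s)=p_\xi(s,T_tx(s))$. We have $|p_\xi(s,\xi)-g(s)|\le2c\alpha_1$ on $R(t,r)$. By \eqref{poly}, $|g|\gtrsim\alpha_1$ on an interval $J\subset[0,1]\cap[t-r/2,t+r/2]$ with $|J|\gtrsim r$, where the constants do not depend on $c\le1/4$. For small $c$ it follows that $|p_\xi(s,\xi)|\gtrsim\alpha_1$ when $s\in J$ and $|\xi-x(s)|\le r^m$. Since $\ell\geq r/2$ on $J$, the integrand of $M(p)$ is $\gtrsim r^m\alpha_1$ there. So $r^{m+1}\alpha_1\lesssim M(p)$ in this case too.
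\end{proof}

Fix this $\ell$. By the definition of the norm,
\begin{equation}\label{cost}
|p(t,\xi)-p(t,x(t))|\lesssim\|p\|_*/\ell(t)\qquad\text{whenever }|\xi-x(t)|\lesssim\ell(t)^m .
\end{equation}

We next choose an Auerbach basis. The functionals $p\mapsto\ell(t)^{m+1}p_\xi(s,\xi)$, with $t\in[0,1]$ and $(s,\xi)\in R(t,\ell(t))$, form a compact set spanning $\mathcal Q^*$. Choose $f_1,\dots,f_n$ among them with determinant of largest modulus. Let $t_1,\dots,t_n$ be the corresponding values of $t$, and let $p_1,\dots,p_n$ be the dual basis. By Cramer's rule,
\begin{equation}\label{basis}
\|p_i\|_*=1,\qquad p=\sum_if_i(p)p_i,\qquad|f_i(p)|\le\|p\|_* .
\end{equation}
Put $q_i=\partial_\xi p_i$. If $\ell(t)<1$, then (ii), (iii) and \eqref{basis} give an index $i$ with
\begin{equation}\label{critical}
\ell(t)^{m+1}\max_{R(t,\ell(t))}|q_i|\le1\lesssim\ell(t)^{2m+1}\max_{R(t,\ell(t))}|\partial_\xi q_i| .
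\end{equation}
This will place the graph of $x$ near one fixed algebraic curve.

\begin{lemma}\label{tube}
There are tame functions $c$ and $\nu$ on $[0,1]$, not necessarily continuous, such that $\nu\approx\ell$ and $|x-c|\lesssim\ell^m$.
\end{lemma}

\begin{proof}
On the space of $(m-1)$-jets at $t$ use the metric
\[
\Delta_t(u,v)=\max_{0\le j<m}|u^{(j)}(t)-v^{(j)}(t)|^{1/(m-j)} .
\]
Let $\nu_t(u)$ be the unique $r>0$ for which $r^{m+1}\max_i\max_{R_u(t,r)}|q_i|=1$. This is a continuous tame function of $(t,u)$. The double maximum increases with $r$, so $\nu_t(u)\approx r$ whenever the left side is $\approx1$. Comparing boxes, we obtain
\begin{equation}\label{slow}
\Delta_t(u,v)\lesssim\nu_t(u)\quad\Longrightarrow\quad\nu_t(v)\approx\nu_t(u).
\end{equation}
Likewise, \eqref{critical} and \eqref{poly} give $\nu_t(x)\approx\ell(t)$ when $\ell(t)<1$.

Let $Q$ be the product of the nonzero polynomials among the $q_i$ and $\partial_\xi q_i$. Choose a set $\Sigma\subset[0,1]$ of bounded cardinality, containing $0$ and $1$, with two properties. First, over each component $U$ of $[0,1]\setminus\Sigma$, the zero set of $Q$ consists of the graphs of boundedly many tame analytic functions, which we call branches. Second, each branch $c$ satisfies either $|c^{(m)}|\le C_1$ throughout $U$ or $|c^{(m)}|>C_1$ throughout $U$. The constant $C_1$ is fixed below. Since $\ell$ is $1$-Lipschitz, the set
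\[
U'=\{t\in U:\dist(t,\Sigma)>\ell(t)/2\}
\]
is an interval, possibly empty, and $\ell<1$ on it.

\emph{We claim that for each $t\in U'$ some branch $c$ satisfies $\Delta_t(x,c)\lesssim\ell(t)$.} Put $r=\ell(t)$ and $J=[t-r/2,t+r/2]\subset U$. Write the polynomial $r^{m+1}q_i$ from \eqref{critical} in the box coordinates of $R_x(t,r)$. Its coefficients are bounded, and some monomial involving $\xi'$ has a coefficient of size $\gtrsim1$. Hence, for all $s'$ in a subinterval of $[-\frac12,\frac12]$ of length $\gtrsim1$, the resulting polynomial $g(\xi')$ satisfies
\[
|g(0)|\lesssim1,\qquad\|g\|_{[-r_0,r_0]}\gtrsim r_0\quad\text{for all }r_0\geq1 .
\]
If $gg'$ has no zero in $[-r_0,r_0]$, then $|g|$ is monotone there, and \eqref{poly} gives $\|g\|_{[-r_0,r_0]}\lesssim|g(0)|$. So $gg'$ has a zero of bounded size.

It follows that one branch $c$ satisfies $|c-T_tx|\lesssim r^m$ on a subset of $J$ of measure $\gtrsim r$. Choose $m+1$ points of this subset at mutual distances $\gtrsim r$. Divided differences give, for each $j\le m$, a point of $J$ at which
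\begin{equation}\label{close}
|(c-T_tx)^{(j)}|\lesssim r^{m-j}.
\end{equation}
The constants so far do not depend on $C_1$. Take $C_1$ larger than the constant in \eqref{close} for $j=m$. Then $|c^{(m)}|\le C_1$ on $U$, and downward induction on $j$ gives \eqref{close} on all of $J$. This proves the claim.

By the claim and \eqref{slow}, there is a constant $C_2$ such that, for $t\in U'$, the jet of $x$ at $t$ lies in one of the balls
\[
\{u:\Delta_t(u,c)\le C_2\nu_t(c)\},\qquad c\text{ a branch over }U.
\]
Split $U'$ into boundedly many points and intervals on each of which the intersection graph of these balls is constant. On one such interval, group the balls according to the components of that graph. The sets of times at which the jet of $x$ lies in the various groups are disjoint and relatively closed, so only one group occurs.

Choose a branch $c$ from that group and put $\nu(t)=\nu_t(c)$. By \eqref{slow}, intersecting balls have comparable radii. The ball of $c$ is joined to the jet of $x$ by a chain of boundedly many balls. Thus $\nu(t)\approx\ell(t)$ and $\Delta_t(x,c)\lesssim\ell(t)$, as required.

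The remaining times are covered by the intervals $\{t\in[0,1]:|t-t_0|\le\ell(t)/2\}$ with $t_0\in\Sigma$. There we take $c=T_{t_0}x$ and $\nu=\ell(t_0)$, making any fixed choice on overlaps.
\end{proof}

We now reserve intervals for a final correction. Let $0<\theta<1/(4n)$. Choose disjoint closed intervals $I_1,\dots,I_n\subset[0,1]$ such that $|I_i|=\theta\ell(t_i)$ and every point of $I_i$ is within $\ell(t_i)/2$ of $t_i$. This is possible if they are chosen in order of increasing length. Parametrize $I_i$ affinely by $s\in[-1,2]$. With $D=md$ and $\beta$ as in Lemma \ref{open}, consider functions $\zeta$ such that
\begin{equation}\label{reserved}
\zeta(t)=T_{t_i}x(t)+\ell(t_i)^m\beta(s)\qquad\text{on }I_i,\quad1\le i\le n .
\end{equation}
For a bounded measurable $\zeta$, define the error $E(\zeta)\in\mathcal Q^*$ by
\[
E(\zeta)(p)=\int_0^1\big(p(t,\zeta(t))-p(t,x(t))\big)\,dt .
\]

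\begin{lemma}\label{relaxed}
If $\theta$ is a sufficiently small constant, there is a tame function $\zeta$ satisfying \eqref{reserved}, $|\zeta-x|\lesssim\ell^m$ and $E(\zeta)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{tube} there is a constant $C$ such that $W_t=[c(t)-C\nu(t)^m,c(t)+C\nu(t)^m]$ contains every $\xi$ with $|\xi-x(t)|\le\ell(t)^m$. For nonzero $p\in\mathcal Q$, define $\zeta_p$ by \eqref{reserved} on the intervals $I_i$. Elsewhere let $\zeta_p(t)$ be the least point at which $p(t,\cdot)$ attains its maximum on $W_t$. Then $\zeta_p$ is tame and $|\zeta_p-x|\lesssim\ell^m$, uniformly in $p$ and $\theta$. By \eqref{cost} and Lemma \ref{scale}(iii),
\[
E(\zeta_p)(p)\geq M(p)-O(\theta)\|p\|_*>0
\]
if $\theta$ is small. So no nonzero $p$ is nonpositive on all the vectors $E(\zeta_{p'})$. By separation, $0$ lies in their convex hull. By Carath\'eodory's theorem it is a convex combination of $n+1$ of them.

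Given two bounded measurable functions $\zeta_1,\zeta_2$ and $\alpha\in[0,1]$, apply Theorem \ref{share} to the normalized nonzero positive and negative parts of the measures $(p_i(t,\zeta_1)-p_i(t,\zeta_2))\,dt$. The function equal to $\zeta_1$ on the resulting intervals, and to $\zeta_2$ elsewhere, has error $\alpha E(\zeta_1)+(1-\alpha)E(\zeta_2)$. Doing this $n$ times produces $\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Fix $\theta$ and $\zeta$ as in Lemma \ref{relaxed}. Let $0<\eta<\theta/10$. The implicit constants below do not depend on $\eta$.

We first remove the singularities of $\zeta$. Choose a set $\Sigma'\subset[0,1]$ of bounded cardinality which contains $0$, $1$ and the endpoints of the $I_i$, but no interior point of any $I_i$. We can arrange that $\zeta$ is analytic and $|\zeta^{(m)}|$ is monotone on every complementary interval outside the $I_i$. Then
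\begin{equation}\label{away}
|(\zeta-x)^{(j)}(t)|\lesssim\eta^{-j}\ell(t)^{m-j}\qquad\text{if }\dist(t,\Sigma')\geq\eta\ell(t),\quad0\le j\le m .
\end{equation}
Inside $I_i$ this follows from \eqref{reserved}. For other $t$, note that $|\zeta-T_tx|\lesssim\ell(t)^m$ on the open interval of radius $\eta\ell(t)$ about $t$. Divided differences give a point in each outer quarter of this interval at which $|\zeta^{(m)}|\lesssim\eta^{-m}$. By monotonicity the same bound holds on the middle half, and \eqref{interp} gives \eqref{away}.

The set $\{t\in[0,1]:\dist(t,\Sigma')\le\eta\ell(t)\}$ has boundedly many components $J$. Since $\ell$ is $1$-Lipschitz, $|J|\approx\eta\ell(t)$ for all $t\in J$, and $J$ misses the middle third of every $I_i$. On each $J$, replace $\zeta$ by the Hermite polynomial $\pi$ of its end jets, using the jet of $x$ instead at an endpoint equal to $0$ or $1$. Applying \eqref{hermite} to $\pi-T_tx$, with $t\in J$, and using \eqref{away} gives $|\pi-x|\lesssim\ell^m$ and $|\pi^{(m)}|\lesssim\eta^{-m}$ on $J$. We obtain a tame function $\hat\zeta$ with
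\[
\hat\zeta-x\in C_0^m([0,1]),\qquad\|\hat\zeta^{(m)}\|\lesssim\eta^{-m},\qquad|E(\hat\zeta)(p)|\lesssim\eta\|p\|_* ,
\]
where the last estimate comes from \eqref{cost}. By \eqref{basis}, $E(\hat\zeta)=\sum_ie_if_i$ with $|e_i|\lesssim\eta$.

It remains to cancel $e_if_i$ on the middle third of $I_i$, where $0\le s\le1$. Put $r=\ell(t_i)$ and write
\[
p\big(t,T_{t_i}x(t)+r^m\xi'\big)=\sum_{k,j\le D}a_{kj}s^k(\xi')^j .
\]
In the coordinates $(s,\xi')$, the point defining $f_i$ is some $(s_*,\xi_*)$ with $|s_*|\lesssim1/\theta$ and $|\xi_*|\le2$. Thus
\[
f_i(p)=r\sum_{k\geq0,\ j\geq1}ja_{kj}s_*^k\xi_*^{j-1}.
\]
Replacing $\beta$ by $\beta+\varphi$ on $0\le s\le 1$, with $\varphi$ as in Lemma \ref{open}, changes the error at $p$ by $\frac13\theta r\sum_{k\geq0,\,j\geq1}a_{kj}c_{kj}$. So we take $c_{kj}=-3\theta^{-1}e_i\,j\,s_*^k\xi_*^{j-1}$, which Lemma \ref{open} allows once $\eta$ is a sufficiently small constant. The $m$th derivative changes by at most $(3/\theta)^m$. Making this correction for every $i$ gives $\tilde x$.
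\end{proof}

\subsection{Plane curves}

A change of parameter preserves line integrals. We use one to make a coordinate polynomial. Some care is needed because $\sigma'$ may vanish.

\begin{lemma}\label{reparam}
There is $L_0=L_0(m)$ with the following property. Suppose $\sigma\in C^m([0,1],\R^2)$ satisfies $[\sigma]\le1$ and $L=\|\sigma'\|\geq L_0$. After a rotation of the plane, $[0,1]$ can be divided into boundedly many intervals $I$, each with an increasing homeomorphism $\tau\colon I\to I$ such that
\[
\sigma\circ\tau-\sigma\in C_0^m(I),\qquad\|(\sigma\circ\tau-\sigma)^{(m)}\|_I\lesssim1,
\]
and one coordinate of $\sigma\circ\tau$ is a polynomial of degree at most $2m+1$.
\end{lemma}

\begin{proof}
For large $L_0$, \eqref{remez} gives
\begin{equation}\label{fast}
\|\sigma'\|_J\gtrsim L|J|^{m-1}\qquad\text{for every interval }J\subset[0,1].
\end{equation}
Write $\sigma=(x,y)$, and rotate so that $\sigma'=(0,L)$ at some point. By \eqref{rolle}, each of $y'+x'$ and $y'-x'$ has at most $m-1$ zeros. Cut at these zeros. In the interior of a resulting interval $I_0$ we have $|x'|<|y'|$, after exchanging the names of the coordinates if necessary.

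If $m=1$, or if $y''$ has at least $m-1$ zeros in $I_0$, then $\osc_{I_0}y'\le|I_0|^{m-1}\le\frac12\|y'\|_{I_0}$ by \eqref{rolle} and \eqref{fast}. Otherwise cut again at the zeros of $y''$. On each final interval $I$, the function $|y'|$ is then monotone or varies by at most a factor of two.

Fix $t$ in the interior of $I$, and put $r=\dist(t,\partial I)$ and $J=[t-r/2,t+r/2]$. Every $s\in J$ is an endpoint of an interval of length $r/2$ in $[t-r,t+r]$ on which $|\sigma'|\lesssim|y'(s)|$. Hence \eqref{fast}, \eqref{remez} and \eqref{interp} give
\begin{equation}\label{local}
|y'|\approx|y'(t)|\gtrsim Lr^{m-1}\ \text{ on }J,\qquad r^{j-1}\|\sigma^{(j)}\|_J\lesssim|y'(t)|\quad(1\le j\le m).
\end{equation}
Let $\tilde y$ be the Hermite polynomial of $y$ on $I$. By \eqref{hermite2} and \eqref{local}, $|\tilde y'-y'|\le|y'|/2$ if $L_0$ is large. So $\tau=y^{-1}\circ\tilde y$ is an increasing homeomorphism of $I$ which is $C^m$ in the interior, and $y\circ\tau=\tilde y$.

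To estimate $x\circ\tau$, put
\[
\kappa(t)=[\sigma]_J+\max_{j\le m}r^{j-m}|(\tilde y-y)^{(j)}(t)|,\qquad\eta=\frac{\kappa(t)r^{m-1}}{|y'(t)|}.
\]
Then $\kappa\lesssim1$, $\kappa(t)\to0$ as $t\to\partial I$, and $\eta\lesssim1/L$. Rescale time by $r$ about $t$, and the plane by $r|y'(t)|$ about $\sigma(t)$. On $[-\frac12,\frac12]$ the rescaled curve has bounded derivatives up to order $m$, with $|y'|\gtrsim1$ and $[\sigma]\le\eta$. The $m$-jets of $y$ and $\tilde y$ at $0$ differ by $O(\eta)$. Thus $|\tau(0)|\lesssim\eta$, and the $m$-jets of $\sigma$ at $\tau(0)$ and at $0$ differ by $O(\eta)$.

For $j\le m$, the chain rule expresses $(x\circ y^{-1}\circ\tilde y)^{(j)}(0)$ as a fixed polynomial in the jet of $\sigma$ at $\tau(0)$, the number $1/y'(\tau(0))$ and the jet of $\tilde y$ at $0$. With $y$ in place of $\tilde y$ and $0$ in place of $\tau(0)$, this polynomial gives $x^{(j)}(0)$. The two values therefore differ by $O(\eta)$. In the original variables,
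\[
|(x\circ\tau-x)^{(j)}(t)|\lesssim\kappa(t)r^{m-j}\qquad(0\le j\le m).
\]
This proves the required bound and the vanishing of the end jets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replace}]
If $[\sigma]=0$, take $\tilde\sigma=\sigma$. Otherwise normalize so that $[a,b]=[0,1]$, $\sigma(0)=0$ and $[\sigma]=1$. Modulo exact forms, each $\omega$ is a combination of forms $x^jy^i\,dy$ of bounded degree with $j\geq1$.

If $\|\sigma'\|\le L_0$, then the integrals of these forms are bounded, and so are the end jets by \eqref{interp}. In this case Lemma \ref{flat} gives $\tilde\sigma$.

If $\|\sigma'\|>L_0$, apply Lemma \ref{reparam}. On each interval $I$, name the coordinates so that $\sigma\circ\tau=(x,y)$ with $y$ a polynomial. The integrand $x^jy^iy'$ is then a polynomial of bounded degree in $(t,x)$, and $[x]_I\lesssim1$. Replace $x$ by the function from Proposition \ref{graph}. The resulting arcs differ from $\sigma$ by elements of $C_0^m(I)$ with bounded $m$th derivatives. They therefore join to form a tame $C^m$ curve with the required properties.
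\end{proof}

\subsection{The explicit inequalities}

The next proposition completes the proof of necessity in Theorem \ref{explicit}.

\begin{proposition}
There are $c>0$ and $C_0\geq1$, depending only on $m$, such that \textup{(3a)} and \textup{(3b)} hold whenever there is a bridge $\sigma$ over $[a,b]$ with $[\sigma]\le c\eps$.
\end{proposition}

\begin{proof}
Assume \eqref{normal} and put $\phi=\sigma-P$. For small $c$, \eqref{hermite2} gives $|\phi|\le1$ and $|\phi'|\le\frac14\rho^{m-1}$. Now (3a) follows from \eqref{flux}.

Let $(u,v)$ be a $1$-flat frame and put $f=u\circ\sigma$. Since $(v\circ\sigma)'\geq q+\frac12\rho^{m-1}$,
\[
Z=\int_0^1f^2(v\circ\sigma)'\geq\int_0^1f^2q .
\]
The inequality is strict unless $f\equiv0$, in which case $u\circ P\equiv0$. So it suffices to prove that $\int f^2q\geq C_0^{-1}B_1-C_0S_1$.

We have $[f]\le1$, and $|f^{(m-1)}|\le1$ at both endpoints, so $\|f^{(m)}\|\le3$. Put $\ell(t)=\max_{j<m}|f^{(j)}(t)|^{1/(m-j)}$. This function is bounded and equals $\ell_e$ at each endpoint $e$.

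Let $I\subset[0,1]$ contain $t$ and have length $c_1\ell(t)$, where $c_1$ is small. By \eqref{poly}, $\|T_tf\|_I\gtrsim c_1^{m-1}\ell(t)^m$, whereas $\|f-T_tf\|_I\le3c_1^m\ell(t)^m$. Fixing $c_1$ small enough, we get $|f|\gtrsim\ell(t)^m$ on a subinterval of $I$ of comparable length. Hence
\begin{equation}\label{mass}
\ell(t)^{2m+1}\|q\|_I\lesssim\int_0^1f^2|q| .
\end{equation}
Taking $t=0,1$ and using \eqref{poly} gives $B_1\lesssim\int f^2|q|$.

The set $\{q<0\}\subset[0,1]$ has boundedly many components. Let $J$ be the closure of one of them, let $t$ maximize $\ell$ on $J$, and let $0<\theta<c_1$. If $|J|\geq\theta\ell(t)$, then
\[
\int_Jf^2|q|\le\ell(t)^{2m}\int_J(-q)\le\theta^{-2m}S_1 .
\]
Otherwise choose $I\supset J$ as above. Then \eqref{mass} gives $\int_Jf^2|q|\lesssim\theta\int_0^1f^2|q|$. For a small constant $\theta$ we conclude that
\[
\int f^2q=\int f^2|q|-2\sum_J\int_Jf^2|q|\geq\frac12\int f^2|q|-O(S_1),
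\]
which finishes the proof.
\end{proof}

\section{Sufficiency of the criteria for a $C^m$ horizontal extension}\label{sufficiency}

Let $\Theta(a,b)$ be the infimum of $[\sigma]$ over all bridges over $[a,b]$. It is finite by Lemmas \ref{lift} and \ref{flat}. Since $\Theta\le\Theta_N$, the following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}\label{glue}
If \textup{(1)} and \textup{(2)} hold and $\Theta(a,b)\to0$ uniformly as $b-a\searrow0$, then $F,G,H$ extend to a $C^m$ horizontal curve.
\end{proposition}

\begin{proof}
Let $\sigma_0\in C^m(\R,\R^2)$ be a classical extension of $(F,G)$. On each bounded component $(a_i,b_i)$ of $\R\setminus K$, choose a bridge $\sigma_i$ with $[\sigma_i]\le\Theta(a_i,b_i)+b_i-a_i$. Extend $\phi_i=\sigma_i-\sigma_0\in C_0^m([a_i,b_i])$ by zero. Then $\|\phi_i^{(m)}\|\le[\sigma_i]+[\sigma_0]_{[a_i,b_i]}$, which tends to zero if there are infinitely many gaps. The gaps are disjoint, so $\sum_i\phi_i$ converges in $C^m$. Thus $\sigma=(x,y)=\sigma_0+\sum_i\phi_i$ is a $C^m$ extension of $(F,G)$.

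Define
\[
z(t)=H(\min K)+\int_{\min K}^t\Omega(x,y)\,y' .
\]
Then $(\sigma,z)$ is a $C^m$ horizontal curve, and (2) gives $z^{(k)}=H^k$ on $K$ for $1\le k\le m$.

It remains to show that $g=H-z$ vanishes on $K$. By (1) and the equality $z'=H^1$, we have $g(b)-g(a)=o(b-a)$ on $K$. Also $g(a_i)=g(b_i)$, so we may extend $g$ to be constant on each gap. If $t\in K$ and $s$ lies in a gap, then $g(s)$ equals the value of $g$ at a point of $K$ between $t$ and $s$. Hence $g'=0$ everywhere on $[\min K,\max K]$. Since $g(\min K)=0$, we get $g=0$.
\end{proof}

Under (1), estimate \eqref{hermite2} gives $[P]\to0$ uniformly. Sufficiency in Theorem \ref{explicit} therefore follows from Proposition \ref{glue} and the next statement.

\begin{proposition}\label{build}
Given $C_0$, there are $\kappa>0$ and $C$, depending only on $m$ and $C_0$, with the following property. Suppose that $[P]\le\eps$, that \textup{(3a)} holds with parameter $\kappa\eps$, and that \textup{(3b)} holds with parameter $\eps$. Then $\Theta(a,b)\le C\eps$.
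\end{proposition}

\begin{proof}
Assume \eqref{normal}, and allow constants to depend on $C_0$. Put $L=\|P'\|$, and write $\|u\|=\|u\circ P\|$ for $u\in\mathcal U$. We will choose a large constant $L_1$, then a small constant $\kappa_0$, and finally $\kappa\le\kappa_0$. There are three cases.

\medskip
\textbf{Case 1: $L\le L_1$.} The end jets are bounded, and by (3a) so are the prescribed integrals. Lemma \ref{flat} gives the bridge.

\medskip
\textbf{Case 2: $L>L_1$, and $\kappa_0|\nabla u|\le\|u\|$ for all $u\in\mathcal U$.} Here $\|\cdot\|$ is a norm on $\mathcal U$, and $|A(u)|\lesssim\kappa L\|u\|$. For $g\in\mathcal U$ put
\[
\phi_g=L^{-1}\rho^{m+1}(g\circ P)\,(P_2',-P_1')\in C_0^m([0,1]).
\]
Its derivatives up to order $m$ are $O(\|g\|)$. For $\phi=\phi_g$, write the right side of \eqref{flux} as $\mathcal Lg(u)+\mathcal R(g)(u)$, where
\[
\mathcal Lg(u)=L^{-1}\int_0^1\rho^{m+1}(g\circ P)(u\circ P)|P'|^2 .
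\]
By \eqref{poly}, $\mathcal Lg(g)\gtrsim L\|g\|^2$. So $\mathcal L\colon\mathcal U\to\mathcal U^*$ has an inverse of norm $\lesssim1/L$. For $\|g\|\le1$ the remainder satisfies $|\mathcal R(g)(u)|\lesssim\kappa_0^{-1}L\|g\|^2\|u\|$.

If $\kappa/\kappa_0$ is small, the map $g\mapsto\mathcal L^{-1}(A-\mathcal R(g))$ therefore sends a closed ball of radius $O(\kappa)$ into itself. Brouwer's theorem gives a fixed point $g$, and $P+\phi_g$ is the bridge.

\medskip
\textbf{Case 3: $L>L_1$, and some $u_0\in\mathcal U$ has $|\nabla u_0|=1$ and $\|u_0\|<\kappa_0$.} Choose a linear function $v$ such that $(u_0,v)$ is a frame with orthonormal gradients. Put $w=(v\circ P)'$, so that $\|w\|\approx L$. After changing the signs of both $u_0$ and $v$ if necessary, $\int_0^1w\geq0$. Hence $w\gtrsim L$ on an interval $I_+$ with $|I_+|\gtrsim1$.

Let $k=0$ in the Engel group and $k=1$ in the Cartan group. We will use coordinates $(u,v)$ with $u=u_0-g_0(v/L)$, where $g_0$ is a polynomial of degree at most $k$. The space $\mathcal U$ is spanned by $u$ and the $v^j$ with $j\le k$. A curve with coordinates $(f,\tilde v)$ and the correct end jets is thus a bridge exactly when
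\begin{equation}\label{targets}
\int f\,(\tilde v/L)^j\,d\tilde v=\mu_j\quad(0\le j\le k),\qquad\int f^2\,d\tilde v=Z,
\end{equation}
where $\mu_j=A((v/L)^j)+\int_Pu\,(v/L)^jdv$. For $g_0=0$, (3a) gives $|\mu_j|\lesssim\kappa_0L$. It also gives $|Z|\lesssim L$ whenever $g_0$ has bounded coefficients. We choose $g_0$, $\tilde v$ and a first approximation $f_0$ in one of two ways.

\smallskip
\emph{Subcase A: $\int w\le\frac12\int|w|$.} Then $-w\gtrsim L$ on an interval $I_-$ with $|I_-|\gtrsim1$. Take $g_0=0$, $\tilde v=v\circ P$ and $f_0=u\circ P$.

\smallskip
\emph{Subcase B: $\int w>\frac12\int|w|$.} Then $s_1=v(P(1))/L\approx1$. The polynomial $g_0$ changes $\mu_j$ by $-L\int_0^{s_1}g_0(s)s^jds$. We can therefore choose $g_0$, with coefficients $O(\kappa_0)$, so that every $\mu_j$ is zero. For small $\kappa_0$, the pair $(u,v)$ is a frame and the derivatives of $u\circ P$ of orders $0,\dots,m$ have modulus at most $1$. So this frame is $1$-flat, and (3b) gives
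\begin{equation}\label{budget}
Z^*:=Z+C_0S_1\geq C_0^{-1}B_1,\qquad Z^*>0\text{ unless }u\circ P\equiv0 .
\end{equation}
Also $Z^*\lesssim L$.

If $S_1=0$, put $\tilde v=v\circ P$. Otherwise let $I$ attain the maximum defining $S_1$. Since $\int_I(-q)>0$, we have $-q\gtrsim\|q\|_I\geq S_1|I|^{-2m-1}$ on a subinterval of length $\gtrsim|I|$. Let $I_-$ be its middle third and put $r=\dist(I_-,\{0,1\})\geq|I_-|$. Choose a smooth $\psi$, supported within $r/2$ of $I_-$, with $\psi'=-(2r)^{m-1}$ on $I_-$ and $\|\psi^{(j)}\|\lesssim r^{m-j}$ for $j\le m$. Put $\tilde v=v\circ P+\psi$. Since $\rho\le2r$ on $I_-$,
\begin{equation}\label{negative}
-\tilde v'\geq-q\gtrsim S_1|I_-|^{-2m-1}\quad\text{on }I_- .
\end{equation}

In either event $|\tilde v'-q|\lesssim\rho^{m-1}$. For large $L_1$ we still have $\tilde v'\gtrsim L$ on $I_+$. Moreover $\|q\|\approx L$ and $\osc q^{(m-1)}\lesssim1$, so \eqref{remez} gives $\|q\|_J\gtrsim L|J|^{m-1}$. Hence $\|\tilde v'\|_J\lesssim\|q\|_J$ for every interval $J\subset[0,1]$ containing $0$ or $1$.

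Let $0<\eta<1/2$. Near each endpoint $e$, let $f_0$ be the Hermite polynomial joining the jet of $u\circ P$ at $e$ to the zero jet, and let $f_0=0$ elsewhere. If $\ell_e>0$, use an interval of length $\eta\ell_e$. By \eqref{hermite}, $|f_0|\lesssim\ell_e^m$ and $|f_0^{(m)}|\lesssim\eta^{-m}$ there, so its contribution to $\int f_0^2|\tilde v'|$ is $O(\eta B_1)$. If $\ell_e=0$, only the $m$th derivative at $e$ can be nonzero. We may then use an arbitrarily short interval while keeping $|f_0^{(m)}|\lesssim1$. By \eqref{budget}, we can thus arrange that
\begin{equation}\label{layer}
\int_0^1f_0^2|\tilde v'|\lesssim\eta Z^*,
\end{equation}
with a constant independent of $\eta$. This is where strictness in (3b) is needed: if $Z^*=0$, then $u\circ P\equiv0$ and $f_0=0$.

\smallskip
\emph{The linear equations.} In both subcases, let $\chi\geq0$ be a standard smooth bump function on $I_+$. Put $f_1=\chi\,g_1(\tilde v/L)$, with $g_1$ a polynomial of degree at most $k$. The matrix with entries $L^{-1}\int\chi\,(\tilde v/L)^{i+j}d\tilde v$ is uniformly positive definite. So we can choose $g_1$ such that $f_0+f_1$ satisfies the linear equations in \eqref{targets}, with
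\[
\|f_1\|_{C^m}\lesssim L^{-1}\max_j\Big|\mu_j-\int f_0(\tilde v/L)^jd\tilde v\Big| .
\]
Let $Z_1=\int(f_0+f_1)^2d\tilde v$. In Subcase A we have $\|f_1\|_{C^m}\lesssim1$ and $|Z-Z_1|\lesssim L$. In Subcase B, the Cauchy--Schwarz inequality and \eqref{layer} give $\|f_1\|_{C^m}^2\lesssim\eta Z^*/L$, and hence $|Z_1|\lesssim\eta Z^*$. Fix $\eta$ so small that $|Z_1|\le Z^*$. Then
\[
-C_0S_1\le Z-Z_1\lesssim L .
\]

\smallskip
\emph{The quadratic equation.} Let $J=I_+$ if $Z\geq Z_1$, and $J=I_-$ otherwise. In Subcase B the second alternative forces $S_1>0$, so $I_-$ is defined. By the last estimates and \eqref{negative}, in all cases
\[
|Z-Z_1|\lesssim|J|^{2m+1}\min_J|\tilde v'| .
\]
Fix a four dimensional subspace of $C_c^\infty(0,1)$ and transport it affinely to $J$. It contains a nonzero $f_2$ with
\[
\int f_2(f_0+f_1)\,d\tilde v=0,\qquad\int f_2\,\tilde v^j\,d\tilde v=0\quad(0\le j\le k).
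\]
Multiply $f_2$ by a scalar so that $\int f_2^2\,d\tilde v=Z-Z_1$. Equivalence of norms gives $\|f_2^{(m)}\|^2\approx|J|^{-2m-1}\int f_2^2\lesssim1$.

Now $f=f_0+f_1+f_2$ satisfies \eqref{targets} and has the same end jets as $u\circ P$. Since $\|f^{(m)}\|\lesssim1$ and $[\tilde v]\lesssim1$, the curve with coordinates $(f,\tilde v)$ is the required bridge.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{explicit}.

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BH} R. Bryant and L. Hsu, \emph{Rigidity of integral curves of rank 2 distributions}, Invent. Math. 114 (1993), 435--461.

\bibitem{Che} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957), 163--178.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

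\bibitem{Gro} M. Gromov, \emph{Entropy, homology and semialgebraic geometry}, Ast\'erisque 145--146 (1987), 225--240.

\bibitem{JS} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.

\bibitem{PSZ} A. Pinamonti, G. Speight and S. Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. 371 (2019), 8971--8992.

\bibitem{PSZ24} A. Pinamonti, G. Speight and S. Zimmerman, \emph{Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group}, arXiv:2310.06953.

\bibitem{Shi} H. Shibahara, \emph{A $C^m$ Whitney extension theorem for horizontal curves in free step $2$ Carnot groups}, arXiv:2308.01991.

\bibitem{Spe} G. Speight, \emph{Lusin approximation and horizontal curves in Carnot groups}, Rev. Mat. Iberoam. 32 (2016), arXiv:1412.2531.

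\bibitem{SZ23} G. Speight and S. Zimmerman, \emph{A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}, arXiv:2204.03544.

\bibitem{SZ25} G. Speight and S. Zimmerman, \emph{Directional pliability, Whitney extension, and Lusin approximation for curves in Carnot groups}, arXiv:2505.14678.

\bibitem{SZ26} G. Speight and S. Zimmerman, \emph{Quotient maps, pliability, and Lusin approximation in Carnot groups}, arXiv:2611.31017.

\bibitem{SW} W. Stromquist and D. R. Woodall, \emph{Sets on which several measures agree}, J. Math. Anal. Appl. 108 (1985), 241--248.

\bibitem{Whi} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.

\bibitem{Zim18} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.

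\bibitem{Zim23} S. Zimmerman, \emph{Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group}, Rev. Mat. Iberoam. 39 (2023), 539--562.

\end{thebibliography}

\end{document}
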